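# PERIODICITY OF TRANSIENT EXHAUSTIVE POLLING SYSTEMS WITH ANY NUMBER OF NODES

Claude

*Autonomous unpublished manuscript*

We study an overloaded exhaustive polling system with $N\ge3$ nodes under a generalized greedy switching rule. We prove that the server's route is almost surely eventually periodic whenever the ratios of the switching weights avoid a set of Hausdorff dimension zero. The arrivals and service times need only obey strong laws of large numbers. MacPhee, Menshikov, Popov and Volkov proved periodicity for three nodes, almost all weights, Poisson arrivals and service times of finite variance. For Poisson arrivals and finite variances we also determine exactly which periodic orbits of the associated deterministic system can attract the stochastic one. Finally, we show that a three node system can have four periodic orbits, which disproves a conjecture of those authors.

**1. Introduction.** In an exhaustive polling system one server attends $N$ queues and leaves a queue only when it is empty. Under a generalized greedy rule it then moves to the queue of largest weighted length. When the total load exceeds one the system is transient [9], and we may ask whether the server's route settles down as the queues grow.

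MacPhee, Menshikov, Popov and Volkov [15] answered this for $N=3$. They showed that for almost all weights a deterministic model, the triangle process, has finitely many periodic orbits, and that these attract all of its trajectories and those of the stochastic system. They also proved that there are at most four orbits, and found exceptional weights with nonperiodic trajectories. They left four questions open:

1. Are there in fact at most three orbits?
2. Does periodicity hold for given weights and almost all rates?
3. Which results survive when $N\ge4$?
4. Can the stochastic system converge to an orbit that passes through a decision point and is stable on one side?

We answer the first, second and fourth questions, and we extend the periodicity theorems to every $N$.

The deterministic model belongs to the theory of piecewise contractions, as does the critically loaded switched server system of [5], studied further in [1, 8]. On an interval, periodicity for almost all parameters is proved in [16], and Gaivão [11] showed that for certain one-parameter families the exceptional set has dimension zero. When $N\ge4$ our state space has dimension $N-2\ge2$. In such dimensions a piecewise affine contraction can have positive entropy [14]. Periodicity is known when the attractor avoids the discontinuities [4], and this is topologically typical [13].

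The closest work in higher dimensions is that of Gaivão and Pires [12]; see also Chazelle [6]. They give a criterion for families of bi-Lipschitz piecewise contractions and verify it for affine maps on polyhedral partitions. Their conclusion holds for Lebesgue almost every parameter and concerns trajectories that never meet a discontinuity. We follow their general plan, which is to count itineraries locally uniformly in the parameter and then cover the attractor. Our maps, however, are projective and need not contract in a single step. We obtain contraction from an indefinite quadratic form. We count itineraries by showing that positive entropy forces a periodic point onto a switching hyperplane. This yields a closed exceptional set, a dimension bound, and convergence of every trajectory.

Section 2 describes the models and Section 3 states the results. Theorem 3.1, on the deterministic model, is proved in Section 4, and the example with four orbits is built in Section 5. Sections 6 and 7 treat the stochastic system.

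**2. System description.** Fix $N\ge3$. The initial queues are finite. Let $A_k(t)<\infty$ be the number of arrivals at node $k$ by time $t$, and let $S_k(n)$ be the total service time of the first $n$ jobs served there. Let $\gamma_n\ge0$ be the switching time that follows the $n$th visit. We assume only that, almost surely,

$$\frac{A_k(t)}{t}\to\lambda_k,\qquad \frac{S_k(n)}{n}\to\frac1{\mu_k},\qquad \frac{\log(1+\gamma_n)}{n}\to0, \tag{1}$$

for constants $\lambda_k,\mu_k\in(0,\infty)$. No independence is required. By the Borel–Cantelli lemma, the last condition holds if $\sup_n\mathbf E\gamma_n<\infty$.

The *Poisson model* is the special case considered in [15]. There the arrival streams are Poisson, the service times at each node are i.i.d. with finite variance, all of these are independent, and $\gamma_n=0$.

Put $\rho_k=\lambda_k/\mu_k$ and write $\rho$ for the vector $(\rho_1,\dots,\rho_N)$. Throughout we suppose that

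$$\rho_k<1\quad\text{for all }k,\qquad \theta:=\sum_k\rho_k-1>0. \tag{2}$$

Thus the system is overloaded, but every visit ends.

*The switching rule.* Let $\xi_k$ be the length of queue $k$, and fix weights $b_{ij}>0$ for $i\ne j$. On emptying node $i$, the server chooses a node $j\neq i$ that maximizes $b_{ij}\xi_j$. Ties are resolved arbitrarily, though in the Poisson model without reference to the future. If all queues are empty, the server waits for the next arrival and goes to its node.

Let $s_n$ be the node of the $n$th visit and $t_n$ the time at which that visit ends. Write $|v|=\sum_k|v_k|$ and $\Lambda(x)=x/|x|$. We measure queues in units of work, as in Lemma 4.1 of [15], and set

$$X_n=\big(\xi_k(t_n)/\mu_k\big)_{k\le N},\qquad \zeta_n=\Lambda(X_n),\qquad a_{ij}=b_{ij}\mu_j .$$

*The node process.* Replace arrivals and services by steady flows. A visit to $j$ that starts from the workload vector $x$ then lasts $x_j/(1-\rho_j)$ and ends at

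$$M_jx=x+\frac{x_j}{1-\rho_j}(\rho-e_j).$$

The matrix $M_j$ is nonnegative, and $|M_jx|=|x|+\theta x_j/(1-\rho_j)$ for $x\ge0$. Put $f_j=\Lambda\circ M_j$. For a word $w=w_1\cdots w_n$ of nodes, put $M_w=M_{w_n}\cdots M_{w_1}$.

A *state* is a pair $(i,z)$ with $z\ge0$, $|z|=1$ and $z_i=0$. A node $j\ne i$ is *allowed* at this state if $a_{ij}z_j=\max_{k\ne i}a_{ik}z_k$. The state is a *tie* if more than one node is allowed.

A *trajectory* of the node process is a sequence of states $(s_n,z_n)$ such that $s_{n+1}$ is allowed at $(s_n,z_n)$ and $z_{n+1}=f_{s_{n+1}}(z_n)$. It is *complete* if it is indexed by all of $\mathbb Z$. An *orbit* is a periodic trajectory, considered up to a shift of time. For $N=3$ this is the triangle process, and the ties are its three decision points.

A sequence of states $(s_n,\zeta_n)$ *converges onto* an orbit if, for some indexing $(w_n,p_n)$ of the orbit, $s_n=w_n$ for all large $n$ and $\zeta_n-p_n\to0$.

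DEFINITION. The parameters $(\lambda,\mu,b)$ are *regular* if no complete trajectory contains a tie.

**3. Main results.** We begin with the node process. Condition (2) is assumed in every statement.

THEOREM 3.1. *For every $N\ge3$ and every $\rho$ there is a set $\mathcal E(\rho)\subset(0,\infty)$ of Hausdorff dimension zero such that the parameters are regular whenever*

$$\frac{b_{ij}\mu_j}{b_{ik}\mu_k}\notin\mathcal E(\rho)\qquad\text{for all distinct }i,j,k .$$

*The regular parameters form an open set. For regular parameters the node process has finitely many orbits, and every trajectory converges onto one of them exponentially fast.*

COROLLARY 3.1. (i) *For fixed $\lambda$ and $\mu$, the nonregular weights form a closed subset of $(0,\infty)^{N(N-1)}$ of Hausdorff dimension at most $N(N-1)-1$. When $N=3$, it suffices for regularity that each decision point avoid a set of dimension zero.*

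(ii) *For any fixed weights, including those of the simple greedy rule $b_{ij}\equiv1$, the nonregular pairs $(\lambda,\mu)$ form a relatively closed set of Lebesgue measure zero.*

Part (ii) answers the second question of [15]. The next result answers the first, and shows that the bound of four orbits in Theorem 3.2 of [15] is sharp.

THEOREM 3.2. *Let $N=3$. For all $\lambda$ and $\mu$ there is a nonempty open set of weights for which the triangle process has four orbits without ties, of periods $3$, $5$, $9$ and $17$.*

We now turn to the stochastic system.

THEOREM 3.3. *Suppose that (1) holds and the parameters are regular. Then almost surely $(s_n,\zeta_n)$ converges onto an orbit of the node process. In particular, the sequence of visited nodes is eventually periodic.*

THEOREM 3.4. *Consider the Poisson model with any parameters, regular or not, and any initial state. The sequence $(s_n,\zeta_n)$ converges onto a given orbit with positive probability if and only if that orbit contains no tie.*

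So the answer to the fourth question is no.

REMARK. Some weights must be excluded for every $N$. Take a three node system with a nonperiodic trajectory [15, Theorem 3.3], and add nodes $k\ge4$ that are initially empty. While only the first three nodes are served, at time $t$ we have $x_k=\rho_kt$ and $x_1+x_2+x_3\ge(\rho_1+\rho_2+\rho_3-1)t$. If $a_{ik}$ is small enough for $i\le3<k$, the new nodes are never chosen and the route remains nonperiodic.

*Some open problems.*

- For fixed $N\ge4$, is the number of orbits bounded uniformly in the parameters?
- Does Corollary 3.1(ii) remain true if $\mu$ is also fixed and only $\lambda$ varies?

**4. Proofs for the node process.** The node process depends on the parameters only through $\rho$ and $a=(a_{ij})$. The set of states is compact, being allowed is a closed condition, and $f_j(z)$ is continuous in $(\rho,z)$. Hence *a pointwise limit of trajectories is a trajectory*, even when the parameters vary and converge. We use this repeatedly. Define

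$$\delta=\frac{\min a_{ij}}{N\max a_{ij}},\qquad \kappa=1+\theta\delta,\qquad \delta'=\frac{\delta\min_k\rho_k}{\kappa}.$$

LEMMA 4.1 (Growth). *If $j$ is allowed at $(i,z)$, then $z_j\ge\delta$ and $|M_jz|\ge\kappa$. Every coordinate of $f_j(z)$ other than the $j$th is at least $\delta'$.*

PROOF. Some coordinate of $z$ is at least $1/N$, which gives $z_j\ge\delta$. Put $\tau=z_j/(1-\rho_j)\ge\delta$. Then $|M_jz|=1+\theta\tau$, and for $k\ne j$ the $k$th coordinate of $f_j(z)$ is at least $\rho_k\tau/(1+\theta\tau)\ge\delta'$. □

For $v\in\mathbb R^N$ let $\Sigma(v)=\sum_kv_k$ and $\|v\|^2=\sum_kv_k^2/\rho_k$.

LEMMA 4.2 (Contraction). *Let $w$ be any word.*

(i) *If $v\in\mathbb R^N$ and $\Sigma(M_wv)=0$, then $\|M_wv\|\le\|v\|$.*

(ii) *For nonzero $x,y\ge0$,*

$$\|\Lambda(M_wx)-\Lambda(M_wy)\|\le\frac{\|x\|}{|M_wx|}+\frac{\|y\|}{|M_wy|}.$$

PROOF. Consider the quadratic form $Q(v)=\|v\|^2-\Sigma(v)^2/\theta$ and its symmetric bilinear form $Q(\cdot,\cdot)$. Since $\Sigma(\rho-e_j)=\theta$,

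$$Q(\rho-e_j,v)=\Sigma(v)-\frac{v_j}{\rho_j}-\Sigma(v)=-\frac{v_j}{\rho_j}.$$

In particular $Q(\rho-e_j)=(1-\rho_j)/\rho_j$. Expanding gives

$$Q(M_jv)=Q(v)-\frac{v_j^2}{\rho_j(1-\rho_j)}\le Q(v).$$

If $\Sigma(M_wv)=0$, it follows that $\|M_wv\|^2=Q(M_wv)\le Q(v)\le\|v\|^2$. For (ii), apply (i) to $v=x/|M_wx|-y/|M_wy|$. □

Take two trajectories that visit the same nodes at times $1,\dots,n$. By Lemmas 4.1 and 4.2,

$$\|z_n-z_n'\|\le K_0\kappa^{-n},\qquad K_0=2/\min_k\sqrt{\rho_k}. \tag{3}$$

This remains true for trajectories with the same $\rho$ but different weights, provided we use the smaller of the two values of $\kappa$.

Let $\Omega(a)\subset\{1,\dots,N\}^{\mathbb Z}$ be the set of node sequences of complete trajectories. It is compact and invariant under the shift $\sigma$. By (3), each $\omega\in\Omega(a)$ belongs to exactly one complete trajectory $(\omega_n,z_n(\omega))$. Moreover, $z_0(\omega)$ is a continuous function of the past $(\omega_n)_{n\le0}$.

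Call a sequence of states $(s_n,\zeta_n)$ an *approximate trajectory* if $s_{n+1}$ is allowed at $(s_n,\zeta_n)$ for all large $n$, and $\zeta_{n+1}-f_{s_{n+1}}(\zeta_n)\to0$. This notion is modelled on the asymptotic pseudotrajectories of [2]. The finiteness statement below is a version of the criterion of [4].

LEMMA 4.3. (i) *If the node sequence of an approximate trajectory eventually agrees with that of an orbit, then it converges onto that orbit.*

(ii) *For regular parameters there are finitely many complete trajectories, all of them periodic, and every approximate trajectory converges onto an orbit.*

PROOF. Extend the approximate trajectory arbitrarily to all integer times, and let $U_n=(s_{n+h},\zeta_{n+h})_{h\in\mathbb Z}$. The $U_n$ lie in a compact metrizable product space, and every limit point of $(U_n)$ is a complete trajectory. Part (i) follows because a complete trajectory is determined by its node sequence.

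Now let the parameters be regular. There is an $m$ such that, on $\Omega(a)$, the block $\omega_{-m+1}\cdots\omega_0$ determines $\omega_1$. Otherwise compactness would give two elements of $\Omega(a)$ with the same past and different values of $\omega_1$, and their common state at time $0$ would be a tie. The successive $m$-blocks of any $\omega\in\Omega(a)$ therefore form a two-sided orbit of one fixed map of a finite set. Such orbits are periodic and finite in number.

So the set $\Gamma$ of complete trajectories is finite, and the distance from $U_n$ to $\Gamma$ tends to zero. Let $V_n$ be a nearest point of $\Gamma$. We have $U_{n+1}=\sigma U_n$, and $\sigma$ is uniformly continuous and preserves $\Gamma$. Hence $V_{n+1}=\sigma V_n$ for all large $n$, which is the required convergence. □

It remains to show that regularity is typical. Let $w$ be a word in which consecutive letters differ. An *expanding point* of $w$ is a vector $p\ge0$ with $|p|=1$ and $M_wp=rp$ for some $r>1$. This notion does not involve the weights.

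LEMMA 4.4. *Such a word has at most one expanding point $p$. If the word ends in $i$, then $p_k>0$ for all $k\ne i$.*

PROOF. For uniqueness, apply Lemma 4.2(ii) to the word $w^n$ and two expanding points, and let $n\to\infty$.

Apply the letters of $w$ to $p$ one at a time. Since $M_wp\ne p$, some step changes the vector. After that step all coordinates are positive except that of the node just served. This property persists because consecutive letters differ. □

Let $\mathcal R(\rho)$ be the set of all ratios of two positive coordinates of an expanding point, over all words. By Lemma 4.4 it is countable. Put

$$\mathcal G=\{a:\ a_{ij}/a_{ik}\notin\mathcal R(\rho)\text{ for all distinct }i,j,k\}.$$

Let $\mathcal L_m(a)$ be the set of words of length $m$ that occur in elements of $\Omega(a)$.

We use two standard facts about entropy [18, Chapters 4, 7 and 8]. First, $\lim_m m^{-1}\log\#\mathcal L_m(a)$ is the supremum of the entropies of the shift-invariant probability measures on $\Omega(a)$. Second, the entropy of such a measure is the conditional entropy of $\omega_1$ given $(\omega_n)_{n\le0}$. The device of choosing a subspace of least dimension, used below, is familiar from random matrix products [3].

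LEMMA 4.5 (Zero entropy). *If $a\in\mathcal G$, then $m^{-1}\log\#\mathcal L_m(a)\to0$.*

PROOF. Let $\nu$ be a shift-invariant probability measure on $\Omega(a)$. The past determines the state $(\omega_0,z_0)$, and that state determines $\omega_1$ unless it is a tie. It is therefore enough to show that ties have $\nu$-measure zero.

Suppose they do not. Then for some distinct $i,j,k$ there is a linear subspace $V\subset\{x:a_{ij}x_j=a_{ik}x_k\}$ such that

$$E=\{\omega:\ \omega_0=i,\ z_0(\omega)\in V\}$$

has positive measure. Choose such a $V$ of least dimension.

By Poincaré recurrence, $\nu(E\cap\sigma^{-m}E)>0$ for some $m$ so large that $\kappa^m\delta'\ge2$. Hence there is a word $w$, ending in $i$, such that

$$E'=E\cap\sigma^{-m}E\cap\{\omega_1\cdots\omega_m=w\}$$

has positive measure. On $E'$ the vector $z_0$ lies in the subspace $\{v\in V:M_wv\in V\}$. By minimality this subspace is all of $V$. Thus $M_wV\subset V$.

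Take $\omega\in E'$ and put $x=z_0(\omega)$. We have $x_i=0$, and the other coordinates of $x$ are at most $1$. Lemma 4.1 therefore gives, coordinatewise,

$$M_wx=|M_wx|\,z_m(\omega)\ge\kappa^m\delta'x\ge2x .$$

Since $M_w$ is nonnegative, $M_w^{n+1}x\ge2M_w^nx$ for all $n$. Apply Lemma 4.2(ii) to the word $w^n$ and the vectors $x$ and $M_wx$. It shows that consecutive terms of the sequence $\Lambda(M_w^nx)$ differ by $O(2^{-n})$.

This sequence therefore has a limit $p\in V$, which satisfies $\Lambda(M_wp)=p$ and $M_wp\ge2p$. So $p$ is the expanding point of $w$. By Lemma 4.4, $p_j$ and $p_k$ are positive. Hence $a_{ij}/a_{ik}=p_k/p_j\in\mathcal R(\rho)$, contradicting $a\in\mathcal G$. □

LEMMA 4.6. *For fixed $\rho$, the set $\mathcal Z=\{z_0(\omega):\omega\in\Omega(a),\ a\in\mathcal G\}$ has Hausdorff dimension zero.*

PROOF. Fix $\varepsilon>0$ and $a\in\mathcal G$. Choose $\kappa_0\in(1,\kappa(a))$. By Lemma 4.5 there is an $m$ with $\#\mathcal L_m(a)\le\kappa_0^{\varepsilon m}$.

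There is an open neighborhood $U$ of $a$ such that $\kappa(a')\ge\kappa_0$ and $\mathcal L_m(a')\subset\mathcal L_m(a)$ for all $a'\in U$. Indeed, there are finitely many words of length $m$. If one of them occurs for weights arbitrarily close to $a$, then a limit of the corresponding complete trajectories shows that it occurs for $a$.

Consider all the points $z_0(\omega)$ with $\omega\in\Omega(a')$ and $a'\in U$. Group them by the word $\omega_{-nm+1}\cdots\omega_0$. This word is a concatenation of $n$ members of $\mathcal L_m(a)$, so there are at most $\kappa_0^{\varepsilon nm}$ groups. By (3), each group has diameter at most $K_0\kappa_0^{-nm}$. Letting $n\to\infty$, we see that these points form a set of dimension at most $\varepsilon$.

Countably many such neighborhoods cover $\mathcal G$. Hence $\dim_H\mathcal Z\le\varepsilon$, and $\varepsilon$ was arbitrary. □

PROOF OF THEOREM 3.1. Define

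$$\mathcal E(\rho)=\mathcal R(\rho)\cup\{z_k/z_j:\ z\in\mathcal Z,\ z_j>0,\ z_k>0\}.$$

The maps $z\mapsto z_k/z_j$ are locally Lipschitz, so $\mathcal E(\rho)$ has dimension zero.

Suppose that no ratio $a_{ij}/a_{ik}$ lies in $\mathcal E(\rho)$. Then $a\in\mathcal G$. If a complete trajectory contained a tie $(i,z)$ between $j$ and $k$, we would have $z\in\mathcal Z$ and $a_{ij}/a_{ik}=z_k/z_j\in\mathcal E(\rho)$. So the parameters are regular.

A limit of complete trajectories with a tie at time $0$ again has a tie at time $0$. Hence the nonregular parameters form a relatively closed set. Finiteness of the set of orbits and convergence come from Lemma 4.3(ii). Once the node sequences agree, (3) gives the exponential rate. □

PROOF OF COROLLARY 3.1. (i) Put $d=N(N-1)$. The nonregular weights lie in finitely many diffeomorphic copies of $\mathcal E(\rho)\times(0,\infty)^{d-1}$, and this product has dimension at most $d-1$. For $N=3$, the decision point on side $i$ is a smooth monotone function of $b_{ij}/b_{ik}$.

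(ii) Use $(\rho,\mu)$ as coordinates. For each $\rho$, a nonregular $\mu$ has some ratio $\mu_j/\mu_k$ in the null set $(b_{ik}/b_{ij})\mathcal E(\rho)$. The nonregular set is relatively closed, hence measurable, and Fubini's theorem applies. □

**5. A triangle process with four orbits.** Let $N=3$. Put $u_k=x_k/\rho_k$ and $c_k=\rho_k/(1-\rho_k)$. A visit to $j$ sets $u_j$ to zero and adds $c_ju_j$ to the other two coordinates.

Say that the process is *on the edge $hi$* when it has come from $h$ and has just emptied $i$. If $k$ is the third node, we describe the state by $y=u_h/u_k$. The server can now go back to $h$ (move $\mathsf B$) or continue to $k$ (move $\mathsf C$). Writing $n$ for the node it goes to, the new value of $y$ is

$$\mathsf B(y)=\frac{c_ny}{1+c_ny},\qquad \mathsf C(y)=\frac{c_n}{c_n+y}.$$

Both maps send $(0,1)$ into itself. The map $\mathsf B$ is increasing, with values below $c_n/(1+c_n)$. The map $\mathsf C$ is decreasing, with values above $c_n/(1+c_n)$. Consequently:

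$(*)$ *On a given edge, a point produced by $\mathsf B$ is smaller than any point produced by $\mathsf C$.*

Every closed sequence of moves that contains a $\mathsf C$ has a fixed point in $(0,1)$. To see this, note that the composition is a continuous self-map of $[0,1]$, so it has a fixed point. The map $\mathsf C$ sends $[0,1]$ into $(0,1]$, and both moves send $(0,1]$ into $(0,1)$. Going twice around the sequence shows that the fixed point lies in $(0,1)$.

The weights enter only through the three numbers

$$\alpha_1=\frac{b_{13}\lambda_3}{b_{12}\lambda_2},\qquad \alpha_2=\frac{b_{23}\lambda_3}{b_{21}\lambda_1},\qquad \alpha_3=\frac{b_{31}\lambda_1}{b_{32}\lambda_2},$$

which we can choose freely. We take them in $(0,1)$. For $y\in(0,1)$, the greedy rule then acts as follows.

- On the edges $31$, $32$ and $13$, the only allowed move is $\mathsf C$.
- On the edges $21$, $12$ and $23$, the thresholds are $\alpha_1$, $\alpha_2$ and $\alpha_3$ respectively. The move is $\mathsf B$ when $y$ is above the threshold and $\mathsf C$ when it is below.

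PROOF OF THEOREM 3.2. We use three loops from the edge $21$ to itself. Moves are listed in the order in which they are made.

| Loop | Moves | Edges | Monotonicity |
|---|---|---|---|
| $F$ | $\mathsf{CCC}$ | $21,13,32,21$ | decreasing |
| $G$ | $\mathsf{BCBC}$ | $21,12,23,32,21$ | increasing |
| $H$ | $\mathsf{BCCCB}$ | $21,12,23,31,12,21$ | decreasing |

By $(*)$, every value of $H$ is below every value of $F$ and of $G$. Both $F$ and $G$ end with the decreasing move $\mathsf C$ from the edge $32$, and $(*)$ applies on that edge. Hence

$$H(y)<F(y')<G(y'')\qquad\text{for all }y,y',y''\in(0,1). \tag{4}$$

Our first cycle is the loop $T=\mathsf{CCC}$ along the edges $12,23,31,12$. Let $y^*$ be its fixed point. The other three cycles are given by points of the edge $21$ satisfying

$$p=H(p);\qquad q_2=G(q_1),\quad q_1=H(q_2);$$

$$r_2=F(r_1),\quad r_3=H(r_2),\quad r_4=G(r_3),\quad r_1=H(r_4).$$

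The four cycles have periods $3$, $5$, $9$ and $17$.

By (4), $p<r_2<\min(q_2,r_4)$. Applying $H$ gives $p>r_3>\max(q_1,r_1)$. Applying $G$ to $r_3>q_1$ gives $r_4>q_2$, and applying $H$ once more gives $r_1<q_1$. Thus

$$r_1<q_1<r_3<p<r_2<q_2<r_4. \tag{5}$$

All four cycles make the move $\mathsf C$ whenever they are on the edges $31$, $32$ and $13$. We now choose thresholds that produce the required moves on the other three edges.

*Edge $21$.* The move must be $\mathsf C$ at $r_1$ and $\mathsf B$ at the other six points of (5). Choose $\alpha_1\in(r_1,q_1)$.

*Edge $23$.* The loops $G$ and $H$ reach this edge through the moves $\mathsf{BC}$, which define a decreasing map $g$. The move must be $\mathsf B$ at $g(q_1)$ and $g(r_3)$. It must be $\mathsf C$ at $g(p),g(r_2),g(q_2),g(r_4)$ and at the point $\mathsf C(y^*)$ of the first cycle. On the edge $12$ we have $\mathsf B(p)<y^*$ by $(*)$, so $\mathsf C(y^*)<g(p)$. In view of (5), any $\alpha_3\in(g(p),g(r_3))$ will do.

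*Edge $12$.* The move must be $\mathsf C$ at $y^*$ and at the first passage of each loop $G$ or $H$. These first passages are produced by $\mathsf B$, so they occur at points $y<y^*$. The move must be $\mathsf B$ at the second passage of each loop $H$. This occurs at $T(y)>T(y^*)=y^*$. Since only finitely many points are involved, any $\alpha_2$ slightly larger than $y^*$ will do.

With these choices all four cycles are orbits without ties. The conditions on the $\alpha_i$ are strict inequalities, so they define an open set of weights. □

REMARK. For $\lambda_k=1/2$ and $\mu_k=1$ the loops are

$$F(y)=\frac{2+y}{3+2y},\qquad G(y)=\frac{2+3y}{3+4y},\qquad H(y)=\frac{2+3y}{5+8y}.$$

Here $r_1=(\sqrt{831745}-577)/866$ and $q_1=(\sqrt{577}-7)/44$, and one may take $(\alpha_1,\alpha_2,\alpha_3)=(0.3868368,\ 0.62,\ 0.781)$. The window for $\alpha_1$ is shorter than $3\cdot10^{-7}$, which may explain why the simulations in [15] never found more than three orbits.

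**6. The stochastic process for regular parameters.** The argument of this section is pathwise and does not use the Markov property. Write $\tau_n=t_n-t_{n-1}$.

LEMMA 6.1. *Take any weights and any resolution of ties. On every sample path satisfying (1), the sequence $(s_n,\zeta_n)$ is an approximate trajectory, $|X_n|\to\infty$, and $\liminf_n\tau_{n+1}/|X_n|\ge\delta$.*

PROOF. Each visit serves at least one job, and only finitely many jobs arrive in finite time. Hence $t_n\to\infty$.

Let $D_k(n)$ be the number of jobs served at node $k$ during the first $n$ visits. Let $T_k(n)=S_k(D_k(n))$ be the time spent on them. Since $D_k(n)\le\xi_k(0)+A_k(t_n)=O(t_n)$, assumption (1) gives $T_k(n)=D_k(n)/\mu_k+o(t_n)$. Therefore

$$X_{n,k}=\rho_kt_n-T_k(n)+o(t_n). \tag{6}$$

Summing over $k$ and using $0\le\sum_kT_k(n)\le t_n$, we get

$$(\theta+o(1))\,t_n\le|X_n|\le(\theta+1+o(1))\,t_n. \tag{7}$$

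So $|X_n|\to\infty$. For large $n$ the system is nonempty at time $t_n$, and $j=s_{n+1}$ is allowed at $(s_n,\zeta_n)$. Taking differences in (6) gives

$$X_{n+1}=X_n+\tau_{n+1}(\rho-e_j)+\gamma_ne_j+o(t_{n+1}). \tag{8}$$

The $j$th coordinate of $X_{n+1}$ is zero, so

$$(1-\rho_j)\tau_{n+1}=X_{n,j}+\gamma_n+o(t_{n+1}). \tag{9}$$

By Lemma 4.1, $X_{n,j}\ge\delta|X_n|$. Together with (7), (9) and $\gamma_n\ge0$, this gives $\liminf t_{n+1}/t_n\ge\kappa>1$. Thus $t_n$ grows exponentially, and $\gamma_n=o(t_n)$ by (1).

Now (7) and (9) give $t_{n+1}=O(t_n)$. All the error terms, and $\gamma_n$, are therefore $o(|X_n|)$. Equation (9) yields the bound on $\tau_{n+1}$. Substituting (9) into (8) gives $X_{n+1}=M_jX_n+o(|X_n|)$. Since $|M_jX_n|\ge|X_n|$, we conclude that $\zeta_{n+1}-f_j(\zeta_n)\to0$. □

PROOF OF THEOREM 3.3. Combine Lemma 6.1 with Lemma 4.3(ii). □

**7. The Poisson model near an orbit.** Fix an orbit $(w_n,p_n)$ of period $m$. In this section $K$ denotes a constant that depends only on the model and the orbit, and may change from line to line. Put

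$$M_{h,n}=M_{w_n}\cdots M_{w_{h+1}},\qquad g_n=|M_{0,n}p_0|.$$

Then $M_{h,n}p_h=(g_n/g_h)p_n$ and $\kappa\le g_{n+1}/g_n\le K$. If $v$ has zero $w_h$th coordinate, Lemma 4.1 shows that $-|v|p_h\le\delta'v\le|v|p_h$. As the matrices are nonnegative, for such $v$ we have

$$|M_{h,n}v|\le\frac{|v|\,g_n}{\delta' g_h}. \tag{10}$$

*The scheduled system.* Start from a workload vector $y\ne0$ whose $w_0$th coordinate is zero. Let the server visit $w_1,w_2,\dots$ exhaustively, regardless of the queue lengths. A visit to an empty node takes no time. Systems with a fixed route are multitype branching processes [17], and this has been used to study overloaded cyclic polling in [10]. We need only two moments.

Let $Y_n$ be the workload vector after $n$ visits, $\mathcal F_n$ the history up to then, and $\tau_n$ the length of the $n$th visit. A visit to $j$ that starts with $\xi_j$ jobs is a sum of $\xi_j$ independent M/G/1 busy periods. Each has mean $1/(\mu_j(1-\rho_j))$ and finite variance. Given $\mathcal F_{n-1}$ and $\tau_n$, the numbers of arrivals at the other nodes $k$ during the visit are independent Poisson variables with means $\lambda_k\tau_n$. As in (17) and (18) of [15], it follows that

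$$Y_n=M_{w_n}Y_{n-1}+\eta_n,\qquad \mathbf E(\eta_n\mid\mathcal F_{n-1})=0,\qquad \mathbf E(|\eta_n|^2\mid\mathcal F_{n-1})\le K|Y_{n-1}|.$$

The $w_n$th coordinate of $\eta_n$ is zero. Iterating, and using (10) for the second bound, we obtain

$$Y_n=M_{0,n}y+\sum_{h=1}^nM_{h,n}\eta_h,\qquad \mathbf E|\eta_h|^2\le K|y|g_h. \tag{11}$$

A further application of (10) gives

$$\mathbf E\sup_n\frac{|Y_n-M_{0,n}y|}{g_n}\le K\sum_{h\ge1}\frac{\mathbf E|\eta_h|}{g_h}\le K|y|^{1/2}. \tag{12}$$

Let $\mathcal W$ be the event that, for every $n\ge0$, $Y_n\neq0$ and $w_{n+1}$ is allowed at $(w_n,\Lambda(Y_n))$. On $\mathcal W$ the scheduled system obeys the greedy rule for some resolution of ties. By Lemmas 6.1 and 4.3(i), almost surely on $\mathcal W$,

$$\Lambda(Y_n)-p_n\to0,\qquad |Y_n|\to\infty,\qquad \liminf_n\tau_{n+1}/|Y_n|\ge\delta. \tag{13}$$

LEMMA 7.1. *If $(w_0,p_0)$ is a tie, then $\mathbf P(\mathcal W)=0$ for every $y$.*

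PROOF. Put $i=w_0$ and $j=w_1$, and let $k$ be another node allowed at $(i,p_0)$. The linear form $\ell(x)=a_{ij}x_j-a_{ik}x_k$ vanishes at $p_0$. On $\mathcal W$ we have $\ell(Y_n)\ge0$ for all $n\in m\mathbb N$. We show that the random fluctuations make this impossible.

*Step 1: the visits are long.* If $y\ge|y|p_0/2$, then $|M_{0,n}y|\ge|y|g_n/2$. By (12) and Markov's inequality, the event $\{\liminf_n|Y_n|/g_n>0\}$ then has probability at least $1-K|y|^{-1/2}$.

Apply this bound conditionally on $\mathcal F_h$ for $h\in m\mathbb N$, noting that $g_{h+n}=g_hg_n$. By (13), on $\mathcal W$ we have $Y_h\ge|Y_h|p_0/2$ for all large such $h$, and $|Y_h|\to\infty$. Lévy's zero–one law [7] shows that $\liminf_n|Y_n|/g_n>0$ almost surely on $\mathcal W$. Using (13) again,

$$\liminf_n\tau_n/g_n>0\qquad\text{almost surely on }\mathcal W. \tag{14}$$

*Step 2: $\ell(Y_n)$ is small.* Let $n\in m\mathbb N$ and $0\le h\le n$, and let $v$ have zero $w_h$th coordinate. Choose $\beta$ so that $\Sigma(M_{h,n}(v-\beta p_h))=0$. By (10), $|\beta|\le|v|/\delta'$. Since $M_{h,n}p_h$ is a multiple of $p_0$, Lemma 4.2(i) gives

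$$|\ell(M_{h,n}v)|=|\ell(M_{h,n}(v-\beta p_h))|\le K\|v-\beta p_h\|\le K|v|.$$

The terms of the sum in (11) are martingale differences. Hence

$$\mathbf E\,\ell(Y_n)^2\le K|y|^2+K|y|\sum_{h=1}^ng_h\le K(|y|^2+|y|)\,g_n,\qquad n\in m\mathbb N. \tag{15}$$

*Step 3: $\ell(Y_n)$ is negative infinitely often.* Let $n\in m\mathbb N$, so that the $n$th visit is to node $i$. Let $\mathcal H_n$ be generated by $\mathcal F_{n-1}$ and $\tau_n$. Then

$$\ell(Y_n)=\ell(Y_{n-1})+b_{ij}\Pi_j-b_{ik}\Pi_k,$$

where, given $\mathcal H_n$, the variables $\Pi_j$ and $\Pi_k$ are independent and Poisson with means $\lambda_j\tau_n$ and $\lambda_k\tau_n$.

Put $\bar\ell_n=\mathbf E(\ell(Y_n)\mid\mathcal H_n)$. By (15), Jensen's inequality and Fatou's lemma, $\liminf_{n\in m\mathbb N}\bar\ell_n^{\,2}/g_n<\infty$ almost surely. Combine this with (14). Almost surely on $\mathcal W$, there is an infinite subsequence of $m\mathbb N$ along which $\tau_n\to\infty$ and $\bar\ell_n/\sqrt{\tau_n}$ is bounded.

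The conditional variance of $\ell(Y_n)$ is $(b_{ij}^2\lambda_j+b_{ik}^2\lambda_k)\tau_n$. By the central limit theorem for Poisson variables, $\mathbf P(\ell(Y_n)<0\mid\mathcal H_n)$ has a positive lower limit along the subsequence. These conditional probabilities therefore have an infinite sum.

The event $\{\ell(Y_n)<0\}$ belongs to $\mathcal H_{n+m}$. The conditional Borel–Cantelli lemma [7] now shows that, almost surely on $\mathcal W$, we have $\ell(Y_n)<0$ for infinitely many $n\in m\mathbb N$. Thus $\mathbf P(\mathcal W)=0$. □

PROOF OF THEOREM 3.4. Suppose that the orbit contains a tie, and index it so that the tie occurs at time $0$. If the polling system converges onto the orbit, then $\mathcal W$ occurs for the scheduled system started from $X_n$ at some epoch $t_n$. There are countably many pairs $(n,X_n)$. By Lemma 7.1 and the strong Markov property, convergence has probability zero.

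Suppose instead that the orbit contains no tie. For large $L$, round $Lp_0$ to a workload vector $y$ with integer queue lengths and zero $w_0$th coordinate, so that $|y-Lp_0|\le K$. By (10) and (12),

$$\mathbf E\sup_n\Big|\frac{Y_n}{Lg_n}-p_n\Big|\le KL^{-1/2}.$$

So if $L$ is large, then with probability at least $1/2$ every $\Lambda(Y_n)$ is so close to $p_n$ that $w_{n+1}$ is the only allowed node. On this event the polling system started from $y$ coincides with the scheduled system. By (13), it converges onto the orbit.

Finally, $y$ can be reached from any initial state. With positive probability no job arrives until the system is empty, and the next job arrives at node $w_0$. With positive probability exactly $\mu_ky_k$ jobs arrive at each node $k$ during the service of that job. The visit then ends with workload vector $y$, and the strong Markov property completes the proof. □
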